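\documentclass[letterpaper,11pt,oneside,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[height=9.2in,width=5.95in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vecell}{{\pmb{\ell}}}
\newcommand{\cluster}{\mathsf{Cluster}}
\newcommand{\str}{\mathsf{Str}}
\newcommand{\shapes}{\mathcal{A}}
\newcommand{\primes}{\mathcal{P}}
\newcommand{\neck}{\mathrm{Neck}}
\newcommand{\cut}{\mathrm{Cut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\leb}{\operatorname{Leb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the sharp asymptotics for finite point-to-plane connections in supercritical percolation}
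\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For supercritical bond percolation on $\Z^d$, $d \geq 3$, Fribergh and Hammond determined the sharp asymptotic probability that a finite cluster based at the origin rises to height $u$ in a given direction. We give a short proof of their theorem, valid in every direction, with a relative error that is exponentially small in~$u$ in lattice directions. The only percolation estimate that we quote is the Kesten--Zhang bound on the volume of a finite cluster. Clusters factorize uniquely into prime lattice animals, which makes the tilted probability an exact renewal measure. Two elementary ways of cutting an animal then show that the renewal step has an exponential tail.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of Fribergh and Hammond~\cite{FH24}, on the height of a finite cluster in supercritical percolation. We treat the cluster as a weighted lattice animal and argue by joining and cutting animals. The conclusion is Theorem~\ref{t.main}, and the renewal estimate behind it is Theorem~\ref{t.gap}.

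\subsection{The main result, on the height of a finite cluster}

Fix $d \geq 3$, $p \in (p_c(d),1)$ and a unit vector $\vecell = (\ell_1,\dots,\ell_d) \in \R^d$, and set $q = 1-p$. Under the law $\PP$ of bond percolation on $\Z^d$ with parameter $p$, let $\omega$ be the set of open edges and $\mathcal{C}$ the vertex set of the open cluster of the origin. The \emph{height} of $x \in \Z^d$ is $h(x) = x \cdot \vecell$. Positive constants $C$ and $c$ may depend on $d$, $p$ and $\vecell$, and may change from line to line.

\begin{definition}
The vector $\vecell$ is \emph{lattice}, with \emph{span} $s > 0$, if the group $h(\Z^d)$ equals $s\Z$. Otherwise this group is dense in $\R$, and $\vecell$ is \emph{non-lattice}.
\end{definition}

\begin{definition}\label{d.cluster}
The \emph{base} of a finite subset of $\Z^d$ is its lowest vertex, with ties broken by any fixed rule that commutes with translations. For $I \subseteq [0,\infty)$, let $\cluster_I$ be the event that $\mathcal{C}$ is finite, that its base is the origin, and that its maximum height lies in $I$. We write $\cluster_u$ when $I = \{u\}$.
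\end{definition}

\begin{theorem}\label{t.main}
There exist $\zeta, \kappa \in (0,\infty)$, depending on $d$, $p$ and $\vecell$, with the following properties.
\begin{enumerate}
\item If $\vecell$ is lattice with span $s$, then, for $u \in s\N$,
$$
 \bigg\vert \frac{\PP(\cluster_u)}{\kappa e^{-\zeta u}} - 1 \bigg\vert \leq C e^{-cu} \, .
$$
\item If $\vecell$ is non-lattice, then $\PP \big( \cluster_{[u,\infty)} \big) \sim \kappa e^{-\zeta u}$ as $u \to \infty$.
\end{enumerate}
\end{theorem}

With $Ce^{-cu^{1/2}}$ in place of $Ce^{-cu}$, this is \cite[Theorem~1.4]{FH24}. The exponential error was obtained recently in~\cite{FH26}. What is new here is the proof.

\subsection{The basics}

After reflecting and permuting the axes, we may suppose that $0 \leq \ell_i \leq \ell_d$ for every $i$. Set $r = \ell_d \in (0,1]$. The heights of adjacent vertices then differ by at most $r$.

An \emph{animal} is a finite, non-empty, connected subset $A$ of $\Z^d$; here connectedness refers to the lattice, not to $\omega$. Let $E(A)$ and $\partial A$ be the sets of edges with two endpoints, and with exactly one endpoint, in $A$. A set $X$ of edges \emph{connects} $A$ if the graph $(A, X \cap E(A))$ is connected. The \emph{weight} and \emph{length} of $A$ are
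$$
 w(A) = \rho(A) \, q^{\vert \partial A \vert} \quad \textrm{and} \quad L(A) = \max_A h - \min_A h + r \, , \quad \textrm{where} \quad \rho(A) = \PP ( \omega \textrm{ connects } A ) \, .
$$
Thus $w(A) = \PP(\mathcal{C} = A)$ if $0 \in A$.

A \emph{shape} is an animal considered up to translation, and $\shapes$ is the set of shapes. Every function of animals that we use is translation invariant. Each shape has exactly one representative with base at the origin. Hence $\sum_{A \in \shapes} w(A) \leq 1$ and, whatever the tie-breaking rule,
\begin{equation}\label{e.shapesum}
 \PP \big( \cluster_I \big) = \sum_{A \in \shapes} w(A) \, {\bf 1}_{L(A) - r \in I} \, .
\end{equation}

We quote one result about percolation. It is due to Kesten and Zhang~\cite{KZ}, and holds throughout the supercritical phase by the work of Grimmett and Marstrand~\cite{GM}. For bond percolation, see \cite[Theorem~8.65]{Grimmett}.

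\begin{theorem}\label{t.kz}
There exists $c > 0$ such that $\PP ( \vert \mathcal{C} \vert = n ) \leq \exp \{ - c n^{(d-1)/d} \}$ for all $n \geq 1$.
\end{theorem}

Since $d \geq 3$, it follows that
\begin{equation}\label{e.kz}
 \sum_{A \in \shapes : \, \vert A \vert \geq n} w(A) \, \leq \, C \exp \big\{ - c n^{2/3} \big\} \, .
\end{equation}

\subsection{Concatenation, primes and the mass gap}

Write $x \prec y$ if $(h(x),x_d,\dots,x_1)$ precedes $(h(y),y_d,\dots,y_1)$ lexicographically. This total order on $\Z^d$ is translation invariant, and
\begin{equation}\label{e.order}
 e_d \textrm{ is the greatest of the $2d$ vectors } \pm e_1, \dots, \pm e_d \, .
\end{equation}
The symbols $\min A$ and $\max A$ refer to this order.

\begin{definition}
The \emph{concatenation} $A \circ B$ of two animals is the union of $A$ and the translate of $B$ whose least element is $\max A + e_d$.

A finite set $\{ x_1 \prec \dots \prec x_n \} \subset \Z^d$ is \emph{gapless} if $x_{i+1} - x_i \prec e_d$ for every $i < n$. A \emph{prime} is a gapless animal, and $\primes$ is the set of prime shapes.
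\end{definition}

Set $\gamma = pq^{-2}$. For $\lambda \geq 0$, define
$$
 G(\lambda) = \sum_{A \in \shapes} \gamma w(A) e^{\lambda L(A)} \quad \textrm{and} \quad F(\lambda) = \sum_{A \in \primes} \gamma w(A) e^{\lambda L(A)} \, .
$$
Note that $G(0) \leq \gamma$. The rate in Theorem~\ref{t.main} will be
$$
 \zeta = \sup \big\{ \lambda \geq 0 : G(\lambda) < \infty \big\} \, .
$$
The next result says that long primes are exponentially rarer than long animals.

\begin{theorem}[Mass gap]\label{t.gap}
We have $\zeta > 0$, and $F(\lambda) < \infty$ for some $\lambda > \zeta$.
\end{theorem}

\subsection{Review of and comparison with prior work}

The route from a mass gap to sharp asymptotics is that of Ornstein--Zernike theory, developed for subcritical percolation and random cluster models in~\cite{CCC,CI,CIV}. Finite supercritical connections were treated for $d \geq 3$ and $p$ close to one in~\cite{BPS,CG}, and for $d=2$, where the asymptotics take another form, in~\cite{CIL}.

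Three works address all $p > p_c$ for $d \geq 3$. In~\cite{FH24}, Fribergh and Hammond create renewal points by resampling the position of the upper part of a conditioned cluster. They control this \emph{slide} by a block renormalization and iterate it to obtain a stretched-exponential tail for the renewal step. In~\cite{FH26}, a considerably more elaborate iteration of the slide yields an exponential tail, and with it Theorem~\ref{t.main} as stated above, as well as point-to-point asymptotics. Aoun and Khettabi~\cite{AK} had derived point-to-point asymptotics by a skeleton argument which takes the renewal estimate of~\cite{FH24} as an input. We do not consider the point-to-point problem.

Our proof uses no result of these papers. It involves no resampling, skeleton or enclosing surface, and renormalization enters only through the classical Theorem~\ref{t.kz}. Nor are there end pieces to estimate, because every cluster is a product of primes.

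Several of the ideas have precedents. Concatenation of animals goes back to Klarner~\cite{Klarner}, and was applied to percolation weights by Kunz and Souillard~\cite{KS}. Rands and Welsh~\cite{RW} observed that it produces renewal sequences. The heuristic that a cluster should pay for each separate passage through a given height is in~\cite{FH24}, and local surgery at narrow places is standard in the works cited above. The device of cutting where a volume bound guarantees few edges also appears in~\cite{AK}. The induction in Section~\ref{s.narrow} is in the spirit of Hammersley's treatment of nearly subadditive sequences~\cite{Hammersley}. Finally, the quadratic inequality in Section~\ref{s.neck} plays the role that $\chi' \leq C\chi^2$ plays for the susceptibility in~\cite{AN}: it shows that a generating function cannot be finite at the point where it ceases to converge.

\subsection{Structure of the paper}

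Section~\ref{s.renewal} derives Theorem~\ref{t.main} from Theorem~\ref{t.gap}. Section~\ref{s.tools} explains the idea behind the latter result and records a few elementary facts. Section~\ref{s.gap} proves it.

\section{Asymptotic cluster probability via prime factorization}\label{s.renewal}

\subsection{The renewal structure}

The two lemmas in this subsection do not rely on Theorem~\ref{t.gap}.

\begin{lemma}\label{l.factor}
\leavevmode
\begin{enumerate}
\item If $A$ and $B$ are animals, then so is $A \circ B$, and
$$
 L(A \circ B) = L(A) + L(B) \, , \qquad \gamma w(A \circ B) = \gamma w(A) \cdot \gamma w(B) \, .
$$
\item Each shape is equal to $P_1 \circ \cdots \circ P_k$ for a unique $k \geq 1$ and unique $P_1,\dots,P_k \in \primes$.
\item An animal that is not prime has an edge whose removal disconnects it.
\end{enumerate}
\end{lemma}
{\bf Proof: (1).} Position $B$ so that $\min B = \max A + e_d$. If $x \in A$ and $y \in B$, then $y - x \succeq e_d$, with equality only when $x = \max A$ and $y = \min B$. By~(\ref{e.order}), exactly one edge joins $A$ to $B$. Hence $\rho(A \circ B) = p \rho(A)\rho(B)$ and $\vert \partial (A \circ B) \vert = \vert \partial A \vert + \vert \partial B \vert - 2$. The lengths add because $h(e_d) = r$.

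{\bf (2,3).} Let $A = \{ x_1 \prec \dots \prec x_n \}$ be an animal, and let $i < n$. Some edge joins $\{x_1,\dots,x_i\}$ to $\{x_{i+1},\dots,x_n\}$, so $x_{i+1} - x_i \preceq e_d$ by~(\ref{e.order}). If equality holds, then this edge can only be $\{x_i,x_{i+1}\}$. In that case both sets are connected, and $A$ is their concatenation. This proves~(3), and splitting $A$ at every index of equality gives a factorization into primes. It is unique because, in any concatenation of primes, the indices of equality are exactly the junctions. \qed

\begin{lemma}\label{l.subprob}
We have $G = \sum_{k \geq 1} F^k$. Moreover, $\zeta < \infty$ and $F(\zeta) \leq 1$.
\end{lemma}
{\bf Proof.} The identity follows from Lemma~\ref{l.factor}(1,2). Thus $G(\lambda) < \infty$ if and only if $F(\lambda) < 1$. The singleton is prime, so $F(\lambda) \geq \gamma q^{2d} e^{\lambda r}$, whence $\zeta < \infty$. Monotone convergence gives $F(\zeta) \leq 1$. \qed

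\subsection{Deriving Theorem~\ref{t.main}}

{\bf Proof of Theorem~\ref{t.main}.} By Theorem~\ref{t.gap}, $F$ is finite and continuous near $\zeta$. If $F(\zeta)$ were less than one, $G$ would be finite at some $\lambda > \zeta$. Therefore $F(\zeta) = 1$, and
\begin{equation}\label{e.mu}
 \mu(A) = \gamma w(A) e^{\zeta L(A)} \, , \qquad A \in \primes \, ,
\end{equation}
defines a probability measure. Let $\nu$ be the law of $L$ under $\mu$. It has an exponential moment by Theorem~\ref{t.gap}. Write $m_1$ for its mean and $U = \sum_{k \geq 1} \nu^{*k}$ for its renewal measure. By~(\ref{e.shapesum}) and Lemma~\ref{l.factor},
\begin{equation}\label{e.exact}
 \PP \big( \cluster_I \big) = \gamma^{-1} \int_{I + r} e^{-\zeta v} \, U({\rm d}v) \, .
\end{equation}
The law $\nu$ is carried by $h(\Z^d) \cap [r,\infty)$. The animals $\{0\}$ and $\{0,e_i\}$, $i < d$, are prime, with lengths $r = \ell_d$ and $r + \ell_i$. The atoms of $\nu$ thus generate the group $h(\Z^d)$.

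{\bf (1).} We use the classical pole argument of~\cite{Kendall}. The series $g(z) = \sum_n \nu(\{sn\}) z^n$ converges in a disc of radius greater than one, and the indices of its non-zero coefficients have greatest common divisor one. So the only zero of $1-g$ in the closed unit disc is $z=1$, and this zero is simple, with $g'(1) = m_1/s$. It follows that
$$
 \sum_{n} U(\{sn\}) z^n - \frac{s/m_1}{1-z} \, = \, \frac{g(z)}{1-g(z)} - \frac{s/m_1}{1-z}
$$
extends analytically to a disc of radius greater than one. Hence
\begin{equation}\label{e.lattice}
 \big\vert U(\{v\}) - s/m_1 \big\vert \leq C e^{-cv} \quad \textrm{for } v \in s\N \, .
\end{equation}
By~(\ref{e.exact}), the assertion holds with $\kappa = s e^{-\zeta r}/(\gamma m_1)$.

{\bf (2).} Now $\nu$ is not carried by any discrete subgroup of $\R$. For such a law, Blackwell's renewal theorem \cite[Section~XI.1]{Feller} states that
\begin{equation}\label{e.blackwell}
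 \lim_{v \to \infty} U \big( [v,v+a] \big) = a/m_1 \quad \textrm{for each } a > 0 \, .
\end{equation}
Each step is at least $r$, so $U([v,v+a]) \leq 1 + a/r$. By Fubini's theorem and dominated convergence,
$$
 e^{\zeta v} \int_{[v,\infty)} e^{-\zeta y} \, U({\rm d}y) = \int_0^\infty \zeta e^{-\zeta a} \, U \big( [v,v+a] \big) \, {\rm d}a \, \longrightarrow \, \frac{1}{\zeta m_1} \, .
$$
By~(\ref{e.exact}), the assertion holds with $\kappa = e^{-\zeta r}/(\gamma \zeta m_1)$. \qed

\subsection{Two complements}

Nothing in this subsection is used later.

\subsubsection{The rate is that of Fribergh and Hammond}

In~\cite{FH24}, the rate is defined by way of \emph{strings}. The slab of height $u$ consists of the edges whose interior meets $\{h \geq 0\}$ and lies in $\{h < u\}$. The event $\str_u$ requires that the open component of $0$ in this slab be finite, that $0$ be its only vertex with height in $(-r,0]$, and that it have exactly one vertex with height in $(u-r,u]$, this height being $u$.

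Any edge that touches this component but is not in the slab is incident to one of these two vertices. Closing all such edges produces $\cluster_u$. Conversely, a cluster based at the origin with shape $\{0\} \circ A \circ \{0\}$ is a string. Writing $\str_I = \bigcup_{u \in I} \str_u$, we find that
$$
 \gamma^2 q^{4d} \, \PP \big( \cluster_{[u-2r,u-r)} \big) \leq \PP \big( \str_{[u,u+r)} \big) \leq q^{-4d} \, \PP \big( \cluster_{[u,u+r)} \big) \, .
$$
Both bounds are of order $e^{-\zeta u}$ by Theorem~\ref{t.main}. So $\zeta$ is the decay rate of $\PP ( \str_{[u,u+r)} )$, which is the constant of \cite[Proposition~1.7]{FH24}.

\subsubsection{The origin need not be the base}

\begin{corollary}
Theorem~\ref{t.main} remains true, with the same $\zeta$ and another $\kappa$, if the condition on the base is removed from Definition~\ref{d.cluster}.
\end{corollary}
{\bf Proof.} The new probability is the sum of $w(A)$ over shapes $A$ with a marked vertex $x$ such that $\max_A h - h(x) \in I$. Let $P$ be the prime factor of $A$ that contains $x$, and set $a(P,x) = \max_P h - h(x)$. The factors below $P$ are unconstrained, and each factor above $P$ adds its length to $a(P,x)$. The probability therefore equals
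$$
 \frac{1+G(0)}{\gamma} \int_I e^{-\zeta v} \, \big( \pi * (\delta_0 + U) \big)({\rm d}v) \, , \quad \textrm{where} \quad \pi = \sum_{P \in \primes} \sum_{x \in P} \gamma w(P) e^{\zeta a(P,x)} \delta_{a(P,x)} \, .
$$
Since $a(P,x) \leq L(P)$, H\"older's inequality, Theorem~\ref{t.gap} and~(\ref{e.kz}) show that $\pi$ is a finite measure with an exponential moment. Hence $\pi * (\delta_0 + U)$ satisfies~(\ref{e.lattice}) or~(\ref{e.blackwell}), with the limit multiplied by the mass of $\pi$. We conclude as before. \qed

\section{Mass gap heuristics and basic tools}\label{s.tools}

\subsection{Two ways to cut an animal}

Suppose that a long prime is narrow at a positive fraction of its heights. Cut it at one of these heights, and cap each stump with a box of fixed size. The result is a pair of primes, obtained at bounded cost. A prime of length $L$ offers order $L$ such cuts, which suggests the inequality $F' \leq C F^2$. A function that obeys this inequality and is at most one at $\zeta$ stays finite a little beyond~$\zeta$.

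It remains to discard animals that are wide at most heights. Imagine cutting such an animal into short pieces. If `wide' refers to a distance far greater than the length of a piece, then a wide cross-section will usually meet two pieces. The total length of the pieces then exceeds that of the animal by a constant factor, and each piece pays for its own length.

Two choices make this second cut easy to analyse. We take the pieces to be connected components in the lattice rather than in $\omega$, so that they share no boundary edges other than those that are cut. And we keep every piece, so that one edge per piece fixes their relative positions. By~(\ref{e.kz}), an animal of length $n$ can almost always be cut near its middle through little more than $n^{1/2}$ edges. The cost of doing so is subexponential, and can be absorbed in an induction on~$n$.

\subsection{Slices, added edges and gapless sets}

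For $t \in \R$, the \emph{slice} of an animal $A$ at $t$ is
$$
 A_t = \big\{ x \in A : t \leq h(x) < t + r \big\} \, .
$$
No edge joins a vertex of height less than $t$ to one of height at least $t+r$. So $A_t$ is non-empty precisely when $t \in (\min_A h - r, \max_A h]$, and
\begin{equation}\label{e.slices}
 L(A) = \leb \{ t : A_t \neq \emptyset \} \leq \int_\R \vert A_t \vert \, {\rm d}t = r \vert A \vert \leq \vert A \vert \, .
\end{equation}
For an integer $R \geq 1$, the \emph{wide length} of $A$ is
$$
 W_R(A) = \leb \{ t : \diam A_t > R \} \leq L(A) \, ,
$$
where diameter is measured in the supremum norm and $\diam \emptyset = 0$.

Call a function $\phi$ of shapes \emph{subadditive} if $\phi(A) \leq \sum_i \phi(A_i)$ whenever an animal $A$ is partitioned into animals $A_i$.

\begin{lemma}\label{l.subadditive}
The functions $L$ and $L + W_R$ are subadditive.
\end{lemma}
{\bf Proof.} For $L$, use~(\ref{e.slices}). The quantity $L(A) + W_R(A)$ is the integral over $t$ of
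$$
 {\bf 1}_{A_t \neq \emptyset} + {\bf 1}_{\diam A_t > R} \, .
$$
If just one part meets $A_t$, then that part has the same integrand as $A$. If two or more parts do, their integrands sum to at least two. \qed

For an animal $A$ and a set $X \subseteq E(A)$,
\begin{equation}\label{e.add}
 \PP \big( \omega \cup X \textrm{ connects } A \big) = \PP \big( \omega \textrm{ connects } A \, \big\vert \, X \subseteq \omega \big) \leq p^{-\vert X \vert} \rho(A) \, .
\end{equation}

\begin{lemma}\label{l.gapless}
Initial and final segments of a gapless set are gapless. So is the union of two gapless sets that have a point in common.
\end{lemma}
{\bf Proof.} The first assertion is immediate. For the second, let $x \prec y$ be consecutive in the union, and let $z$ be a common point. If $z \succeq y$, then $x$ has a successor $x' \succeq y$ in whichever of the two sets contains it, so $y - x \preceq x' - x \prec e_d$. Otherwise $z \preceq x$, and we argue likewise with the predecessor of $y$. \qed

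\section{The mass gap via two cuts}\label{s.gap}

Section~\ref{s.narrow} shows that animals which are wide at most heights are negligible. Section~\ref{s.neck} treats the remaining primes and proves Theorem~\ref{t.gap}.

\subsection{The cut at mid-height: wide animals are rare}\label{s.narrow}

The aim of this subsection is the following result.

\begin{proposition}\label{p.narrow}
We have $\zeta > 0$, and there exists $R \geq 1$ such that
$$
 \sum_{A \in \shapes : \, W_R(A) > L(A)/2} w(A) \exp \big\{ \tfrac{5}{4} \zeta L(A) \big\} < \infty \, .
$$
\end{proposition}

Both assertions are instances of one stability principle. Set $\alpha = 11/20$ and $\beta = 3/5$. These exponents are chosen so that $\alpha < \beta < 2/3$ and $\tfrac{2}{3}(1+\alpha) > 1$.

\begin{proposition}\label{p.stable}
Let $K > 0$, and let $\phi_1,\phi_2,\dots$ be subadditive functions with $0 \leq \phi_j \leq K L$ that converge pointwise to $\phi$. If
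$$
 \sum_{A \in \shapes} w(A) \exp \big\{ \phi(A) + L(A)^\beta \big\} < \infty \, ,
$$
then $\sum_{A \in \shapes} w(A) e^{\phi_j(A)} < \infty$ for all large $j$.
\end{proposition}

{\bf Proof of Proposition~\ref{p.narrow}.} First take $\phi_j = L/j$ and $\phi = 0$. The hypothesis of Proposition~\ref{p.stable} holds by~(\ref{e.kz}), since $L(A) \leq \vert A \vert$ and $\beta < 2/3$. So $G(1/j) < \infty$ for some $j$, and $\zeta > 0$.

Next take $\phi_R = \tfrac{5}{6}\zeta (L + W_R)$, which is subadditive by Lemma~\ref{l.subadditive}. Since $W_R(A) = 0$ once $R \geq \diam A$, these functions converge pointwise to $\phi = \tfrac{5}{6} \zeta L$. The hypothesis holds because $G(\tfrac{6}{7}\zeta) < \infty$. Hence $\sum_{A \in \shapes} w(A) e^{\phi_R(A)}$ is finite for some $R$. Finally, $\phi_R \geq \tfrac{5}{4} \zeta L$ whenever $W_R > L/2$. \qed

To prove Proposition~\ref{p.stable}, we cut the shapes in
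$$
 \shapes_n = \big\{ A \in \shapes : n-1 < L(A) \leq n \, , \ \vert A \vert \leq n^{1+\alpha} \big\} \, .
$$

\begin{lemma}\label{l.cut}
For $n \geq 13$, each $A \in \shapes_n$ can be partitioned into a list of animals $A_1,\dots,A_N$, with $N \leq 5d n^\alpha$, in such a way that
\begin{enumerate}
\item $L(A_i) \leq \tfrac{3}{4} L(A)$ for each $i$;
\item $w(A) \leq \exp \{ C n^\alpha \log n \} \prod_{i} w(A_i)$; and
\item any given list of shapes arises from at most $\exp \{ C n^\alpha \log n \}$ elements of $\shapes_n$.
\end{enumerate}
\end{lemma}
{\bf Proof.} By~(\ref{e.slices}), the middle third of the interval $(\min_A h - r, \max_A h]$ contains a point $t$ with $\vert A_t \vert \leq 3 \vert A \vert / L(A) \leq 4 n^\alpha$. Let $\cut$ be the set of edges in $E(A)$ that join a vertex of height less than $t$ to one of height at least $t$. The upper endpoint of such an edge lies in $A_t$, so $k := \vert \cut \vert \leq 4d n^\alpha$.

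Let $A_1,\dots,A_N$ be the vertex sets of the components of $(A, E(A) \setminus \cut)$. Then $N \leq k+1 \leq 5dn^\alpha$. Order them so that each $A_i$, $i \geq 2$, is adjacent to the union of its predecessors.

{\bf (1).} Each $A_i$ lies in $\{h < t\}$ or in $\{h \geq t\}$. So $L(A_i) \leq \tfrac{2}{3} L(A) + r$, which is at most $\tfrac{3}{4}L(A)$ because $L(A) \geq 12$.

{\bf (2).} The set $E(A)$ is the disjoint union of $\cut$ and the sets $E(A_i)$. Therefore
$$
 \sum_i \vert \partial A_i \vert = \vert \partial A \vert + 2k \, .
$$
If $\omega$ connects $A$, then deleting $\cut$ leaves at most $k+1$ open components in $A$. There is then a set $X \subseteq \bigcup_i E(A_i)$ of at most $k$ edges such that $\omega \cup X$ connects every $A_i$. For a given $X$, this event has probability at most $p^{-k} \prod_i \rho(A_i)$, by independence and~(\ref{e.add}). There are at most $(1 + d \vert A \vert)^k$ choices of $X$. Hence
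$$
 w(A) \leq \big( p^{-1} q^{-2} (1 + d \vert A \vert) \big)^k \prod_i w(A_i) \, ,
$$
and the assertion follows from $\vert A \vert \leq n^2$ and $k \leq 4dn^\alpha$.

{\bf (3).} Given the list of shapes, we recover $A$ by placing the pieces in order. The position of $A_i$ is determined by a vertex already placed, a vertex of $A_i$, and the unit vector between them. There are at most $(2dn^4)^N$ choices in all. \qed

{\bf Proof of Proposition~\ref{p.stable}.} Set
$$
 M = 2 + \sum_{A \in \shapes} w(A) e^{\phi(A) + L(A)^\beta} \quad \textrm{and} \quad Z_j(n) = \sum_{A \in \shapes : \, L(A) \leq n} w(A) e^{\phi_j(A) + L(A)^\beta} \, .
$$
We \emph{claim} that there is an integer $n_0 \geq 13$, independent of $j$, such that for $n > n_0$
\begin{equation}\label{e.step}
 Z_j(n-1) \leq M \quad \textrm{implies that} \quad Z_j(n) - Z_j(n-1) \leq n^{-2} \, .
\end{equation}
The claim suffices. Indeed, on shapes of length at most $n_0$ the exponents are bounded uniformly in~$j$, so dominated convergence gives $Z_j(n_0) \leq M-1$ for all large $j$. For such $j$, induction and $\sum_{n \geq 2} n^{-2} < 1$ then give $Z_j(n) \leq M$ for every $n$.

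To prove the claim, split the shapes with $n-1 < L(A) \leq n$ according to their volume. By~(\ref{e.kz}), those with $\vert A \vert > n^{1+\alpha}$ contribute to $Z_j(n) - Z_j(n-1)$ at most
\begin{equation}\label{e.fat}
 C \exp \big\{ (K+1) n - c n^{2(1+\alpha)/3} \big\} \, .
\end{equation}
The others form $\shapes_n$, and we partition them by Lemma~\ref{l.cut}. Subadditivity gives $\phi_j(A) \leq \sum_i \phi_j(A_i)$. Moreover, by Lemma~\ref{l.cut}(1), the subadditivity of $L$, and $(4/3)^{2/5} > 11/10$,
$$
 \sum_i L(A_i)^\beta \, \geq \, \big( \tfrac{3}{4} L(A) \big)^{\beta - 1} \sum_i L(A_i) \, \geq \, \big( \tfrac{4}{3} \big)^{1-\beta} L(A)^\beta \, \geq \, L(A)^\beta + \tfrac{1}{10} (n-1)^\beta \, .
$$
Every piece has length at most $3n/4 \leq n-1$. By Lemma~\ref{l.cut}(2,3), the contribution of $\shapes_n$ is thus at most
\begin{equation}\label{e.slim}
 \exp \big\{ 2C n^\alpha \log n - \tfrac{1}{10}(n-1)^\beta \big\} \sum_{1 \leq N \leq 5dn^\alpha} Z_j(n-1)^N \, .
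\end{equation}
When $Z_j(n-1) \leq M$, the last sum is at most $5dn^\alpha M^{5dn^\alpha}$. Since $\tfrac{2}{3}(1+\alpha) > 1$ and $\beta > \alpha$, the bounds~(\ref{e.fat}) and~(\ref{e.slim}) decay faster than any power of $n$, uniformly in $j$. This proves~(\ref{e.step}). \qed

\subsection{The cut at a neck: deriving Theorem~\ref{t.gap}}\label{s.neck}

Fix $R$ as in Proposition~\ref{p.narrow}; constants may now depend on it. A vertex of an animal $A$ is a \emph{neck} if it lies in some slice of diameter at most $R$. Let $\neck(A)$ be the number of necks. A given vertex belongs to $A_t$ for $t$ in an interval of length $r \leq 1$, so
\begin{equation}\label{e.necks}
 \neck(A) \geq L(A) - W_R(A) \, .
\end{equation}

\begin{proposition}\label{p.neck}
There exists $C$ such that, for every non-decreasing $f:[0,\infty) \to [0,\infty)$,
$$
 \sum_{A \in \primes} \neck(A) \, w(A) f \big( L(A) \big) \, \leq \, C \sum_{B,B' \in \primes} w(B) w(B') f \big( L(B) + L(B') \big) \, .
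$$
\end{proposition}
{\bf Proof.} The left-hand side is the sum of $w(A) f(L(A))$ over the prime animals $A \subset \Z^d$ that have a neck at the origin. Let $\Lambda = [-R,R]^d \cap \Z^d$. For each such $A$, choose $t$ with $0 \in A_t \subseteq \Lambda$, and set
$$
 A^- = \{ x \in A : h(x) < t \} \, , \qquad A^+ = \{ x \in A : h(x) \geq t + r \} \, , \qquad B^\pm = A^\pm \cup \Lambda \, .
$$
Then $B^- \cap B^+ = \Lambda$ and $B^- \cup B^+ = A \cup \Lambda$. No edge joins $A^-$ to $A^+$, so a path in $A$ that starts in $A^\pm$ stays there until it enters $A_t \subseteq \Lambda$. In particular, $B^-$ and $B^+$ are animals. The proposition follows from the next four facts.

\emph{The animals $B^\pm$ are prime.} The box $\Lambda$ is prime by Lemma~\ref{l.factor}(3). The set $A^\pm \cup A_t$ is an initial or final segment of $A$ that meets $\Lambda$, and its union with $\Lambda$ is $B^\pm$. Lemma~\ref{l.gapless} applies.

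\emph{We have $L(A) \leq L(B^-) + L(B^+)$.} This follows from~(\ref{e.slices}), since $A \subseteq B^- \cup B^+$.

\emph{We have $w(A) \leq C w(B^-) w(B^+)$.} If $\omega$ connects $A$, then $\omega \cup E(\Lambda)$ connects both $B^-$ and $B^+$. The latter two events depend on the disjoint edge sets $E(B^\pm) \setminus E(\Lambda)$. So, by~(\ref{e.add}),
$$
 \rho(A) \leq p^{-2 \vert E(\Lambda) \vert} \rho(B^-) \rho(B^+) \, .
$$
An edge of $\partial B^\pm \setminus \partial \Lambda$ joins a vertex of $A^\pm$ to a vertex outside $A$. Hence
$$
 \vert \partial B^- \vert + \vert \partial B^+ \vert \leq \vert \partial A \vert + 2 \vert \partial \Lambda \vert \, .
$$
The two displays give the bound, with $C = p^{-2\vert E(\Lambda) \vert} q^{-2 \vert \partial \Lambda \vert}$.

\emph{At most $2^{\vert \Lambda \vert}$ animals $A$ yield a given pair of shapes.} Every vertex of $A^-$ is lower than the origin, and every vertex of $A^+$ is higher. So $\max B^- = \max \Lambda$ and $\min B^+ = \min \Lambda$. The shapes of $B^\pm$ therefore determine the sets $B^\pm$, and these determine $A \setminus \Lambda$. \qed

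{\bf Proof of Theorem~\ref{t.gap}.} That $\zeta > 0$ is part of Proposition~\ref{p.narrow}. Define $\mu$ by~(\ref{e.mu}), and set
$$
 m_k = \sum_{A \in \primes} \mu(A) L(A)^k \in [0,\infty] \, , \qquad k \geq 0 \, .
$$
Lemma~\ref{l.subprob} gives $m_0 = F(\zeta) \leq 1$. To bound $m_{k+1}$, we divide the primes into two classes.

If $W_R(A) \leq L(A)/2$, then $L(A) \leq 2 \, \neck(A)$ by~(\ref{e.necks}). We sum over these primes by applying Proposition~\ref{p.neck} with $f(x) = x^k e^{\zeta x}$ and expanding $(L(B) + L(B'))^k$. For the other primes, we use Proposition~\ref{p.narrow} and the bound $L^{k+1} \leq (k+1)! \, (4/\zeta)^{k+1} e^{\zeta L/4}$. We obtain a constant $C_0$ such that, for all $k \geq 0$,
$$
 m_{k+1} \, \leq \, C_0 \sum_{i=0}^k \binom{k}{i} m_i m_{k-i} \, + \, C_0 \, (k+1)! \, (4/\zeta)^k \, .
$$
Set $D = \max \{ 2C_0, 4/\zeta \}$. If $m_i \leq i! \, D^i$ for all $i \leq k$, then each of the two terms on the right is at most $C_0 (k+1)! \, D^k$, so $m_{k+1} \leq (k+1)! \, D^{k+1}$. By induction, $m_k \leq k! \, D^k$ for every $k$. Therefore
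$$
 F \Big( \zeta + \frac{1}{2D} \Big) = \sum_{k \geq 0} \frac{m_k}{k! \, (2D)^k} \leq 2 \, .
$$
This proves Theorem~\ref{t.gap}, and so completes the proof of Theorem~\ref{t.main}. \qed

\begin{thebibliography}{99}

\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.}, 36:107--143, 1984.

\bibitem{AK} Y.~Aoun and K.~Khettabi. Non-perturbative finite connectivities in supercritical Bernoulli percolation on $\Z^d$ with $d \geq 3$. arXiv:2610.08682, 2026.

\bibitem{BPS} G.~A. Braga, A.~Procacci and R.~Sanchis. Ornstein--Zernike behavior for Bernoulli bond percolation on $\Z^d$ in the supercritical regime. \emph{Commun. Pure Appl. Anal.}, 3:581--606, 2004.

\bibitem{CCC} M.~Campanino, J.~T. Chayes and L.~Chayes. Gaussian fluctuations of connectivities in the subcritical regime of percolation. \emph{Probab. Theory Related Fields}, 88:269--341, 1991.

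\bibitem{CG} M.~Campanino and M.~Gianfelice. On the Ornstein--Zernike behaviour for the Bernoulli bond percolation on $\Z^d$, $d \geq 3$, in the supercritical regime. \emph{J. Stat. Phys.}, 145:1407--1422, 2011.

\bibitem{CI} M.~Campanino and D.~Ioffe. Ornstein--Zernike theory for the Bernoulli bond percolation on $\Z^d$. \emph{Ann. Probab.}, 30:652--682, 2002.

\bibitem{CIL} M.~Campanino, D.~Ioffe and O.~Louidor. Finite connections for supercritical Bernoulli bond percolation in 2D. \emph{Markov Process. Related Fields}, 16:225--266, 2010.

\bibitem{CIV} M.~Campanino, D.~Ioffe and Y.~Velenik. Fluctuation theory of connectivities for subcritical random cluster models. \emph{Ann. Probab.}, 36:1287--1321, 2008.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.

\bibitem{FH24} A.~Fribergh and A.~Hammond. Sharp asymptotics for finite point-to-plane connections in supercritical bond percolation in dimension at least three. arXiv:2408.16636, 2024.

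\bibitem{FH26} A.~Fribergh and A.~Hammond. Mass gap for finite connections in supercritical percolation. arXiv:2611.31981, 2026.

\bibitem{Grimmett} G.~Grimmett. \emph{Percolation}. Springer, second edition, 1999.

\bibitem{GM} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A}, 430:439--457, 1990.

\bibitem{Hammersley} J.~M. Hammersley. Generalization of the fundamental theorem on subadditive functions. \emph{Proc. Cambridge Philos. Soc.}, 58:235--238, 1962.

\bibitem{Kendall} D.~G. Kendall. Unitary dilations of Markov transition operators, and the corresponding integral representations for transition-probability matrices. In \emph{Probability and Statistics: The Harald Cram\'er Volume}, pages 139--161. Almqvist \& Wiksell, 1959.

\bibitem{KZ} H.~Kesten and Y.~Zhang. The probability of a large finite cluster in supercritical Bernoulli percolation. \emph{Ann. Probab.}, 18:537--555, 1990.

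\bibitem{Klarner} D.~A. Klarner. Cell growth problems. \emph{Canad. J. Math.}, 19:851--863, 1967.

\bibitem{KS} H.~Kunz and B.~Souillard. Essential singularity in percolation problems and asymptotic behavior of cluster size distribution. \emph{J. Stat. Phys.}, 19:77--106, 1978.

\bibitem{RW} B.~M.~I. Rands and D.~J.~A. Welsh. Animals, trees and renewal sequences. \emph{IMA J. Appl. Math.}, 27:1--17, 1981.

\end{thebibliography}

\end{document}
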